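\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bo}{\mathcal{B}^{\circ}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf The tropical Burkhardt quartic by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ren, Sam and Sturmfels computed the tropicalization of the Burkhardt quartic in $\PP^{39}$ and showed that it yields the Igusa compactification of $\mathcal{A}_2(3)$. We give a short proof that needs no computer. The fan and the compactification are both read off from one hyperplane section and one node. We also determine the intrinsic torus directly, which closes a gap in the original argument.
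\end{abstract}

\section{Introduction}

The tropicalization of a subvariety of a torus records the rates at which its coordinates can tend to zero or infinity. It can be computed from equations or from a parametrization. When a normal crossing compactification is at hand, it can also be read off from the boundary. This is the \emph{geometric tropicalization} of Hacking, Keel and Tevelev \cite[\S 2]{HKT}.

Here is a small example. Take four pairwise independent binary linear forms $\ell_1,\ldots,\ell_4$, and embed $\PP^1\times\PP^1$ in $\PP^{15}$ by the products $\ell_i(s)\ell_j(t)$. The coordinates form a $4\times4$ grid. The boundary consists of eight lines, and on each of them one row or one column of the grid vanishes. The tropical surface is the cone over the bipartite graph $K_{4,4}$, with the rows and columns as its rays.

This picture occurs at each of the $45$ nodes of the Burkhardt quartic $\B\subset\PP^{39}$. The open part $\Bo$ of that threefold is the moduli space $\mathcal{M}_2(3)$ of genus $2$ curves with level $3$ structure. The main result of Ren, Sam and Sturmfels \cite[Theorems 4.3 and 4.7, Proposition 4.5]{RSS} has three parts. First, $\trop(\B)$ is the fan over a simplicial complex with $85$ vertices, $600$ edges and $880$ triangles. Second, the compactification of $\Bo$ defined by this fan is sch\"on, and it equals the Igusa compactification of $\mathcal{A}_2(3)$, which is the blow-up $\Bt$ of the nodes. Third, the monomial map that defines $\B$ has as its image the intrinsic torus of $\Bo$, of dimension $24$. We prove all three statements in Theorems \ref{thm:main} and \ref{thm:torus}.

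The only earlier proof we know is the one in \cite{RSS}. It finds by computer the $3360$ maximal cones of a Bergman fan, projects them, checks that the images do not cross, and computes six initial ideals. It then identifies the compactification by way of the wonderful and Satake compactifications, an extension theorem for maps to the latter, and two applications of Zariski's Main Theorem. We need none of these steps, because we start from $\Bt$. Along each of its boundary divisors, the coordinates that vanish form either a $4\times4$ grid or a line of such a grid. That makes it easy to see that the cones form a fan, and that $\Bt$ embeds in the toric variety of this fan.

The strategy comes from \cite[\S 2]{HKT} and from Luxton and Qu \cite[Proposition 3.1]{LQ}, who give general criteria for a normal crossing compactification to be tropical. Here the embedding can be seen directly, since the ideal of each node is generated by coordinates. The configuration of planes and nodes on $\B$ is classical \cite{Baker,HW,Hunt}, but we derive what we need of it from the equation. Our ground field $K$ is algebraically closed of characteristic $0$, with the trivial valuation, and $\omega\in K$ is a primitive cube root of unity.

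Section \ref{sec:setup} defines $\B$ and lists the three classical facts that we take as given. Section \ref{sec:boundary} describes the boundary of $\Bt$. Section \ref{sec:trop} obtains the fan and the compactification, and Section \ref{sec:units} treats the intrinsic torus.

\section{Burkhardt Quartic, Pencils, and Grids}
\label{sec:setup}

Let $V=\F_3^4$ with a symplectic form. The letters $a$, $W$ and $b$ denote lines, isotropic planes and non-isotropic planes through the origin in $V$. Their numbers are $40$, $40$ and $90$. The non-isotropic planes form $45$ \emph{plane pairs} $\beta=\{b,b^\perp\}$, with $V=b\oplus b^\perp$.

The reflection arrangement $\mathrm{G}_{32}$ in $\PP^3$ is given by $c_0,c_1,c_2,c_3$ and the $36$ forms
\[
c_1+\omega^jc_2+\omega^kc_3,\quad c_0+\omega^jc_2-\omega^kc_3,\quad
c_0-\omega^jc_1+\omega^kc_3,\quad c_0+\omega^jc_1-\omega^kc_2 .
\]
These $40$ forms are labeled $u_a$, so that two distinct lines are perpendicular exactly when their forms are orthogonal for the standard Hermitian product. A table is in \cite[\S 3]{RSS}; the scaling of the forms plays no role for us. The \emph{Burkhardt quartic} $\B\subset\PP^{39}$ is the closure of the image of $\PP^3$ under the $40$ products
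\begin{equation}\label{eq:m}
m_W\,=\,\prod_{a\subset W}u_a .
\end{equation}
Let $\Bo\subset\B$ be the open set where no $m_W$ vanishes. The following facts go back to Maschke and Burkhardt \cite{Bur}, and, for the third, to van der Geer \cite{vdG}. See \cite[Chapter 5]{Hunt}. They are also the starting point of \cite{RSS}.

\begin{itemize}
\item[(F1)] The reflection group acts on $\PP^3$ through $G=\mathrm{PSp}_4(\F_3)$, and it permutes the planes $u_a=0$ as $G$ permutes the lines $a$. Hence $G$ acts on $\B$, permuting the $m_W$ up to scalars.

\item[(F2)] The quartics $m_W$ span the five-dimensional space with basis $y_0=3c_0c_1c_2c_3$ and
\begin{align*}
y_1&=-c_0(c_1^3+c_2^3+c_3^3), & y_2&=c_1(c_0^3+c_2^3-c_3^3),\\
y_3&=c_2(c_0^3-c_1^3+c_3^3), & y_4&=c_3(c_0^3+c_1^3-c_2^3).
\end{align*}
In its linear span $\PP^4$, the variety $\B$ is the hypersurface
\begin{equation}\label{eq:B}
y_0h+3y_1y_2y_3y_4=0,\qquad\text{where } h=y_0^3+y_1^3+y_2^3+y_3^3+y_4^3 .
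\end{equation}

\item[(F3)] We have $\Bo=\mathcal{M}_2(3)$, and the blow-up $\Bt$ of $\B$ at its singular points is the Igusa desingularization of the Satake compactification of $\mathcal{A}_2(3)$ \cite[Lemma 5.7.1, Theorem 5.7.2]{Hunt}.
\end{itemize}
We use (F3) only to give $\Bo$ and $\Bt$ their modular names.

We now attach a set of coordinates to each line $a$ and each plane pair $\beta=\{b,b^\perp\}$. These are the \emph{pencil} $S_a$, of size $4$, and the \emph{grid} $S_\beta$, of size $16$:
\[
S_a=\{W: W\supset a\},\qquad S_\beta=\{a+a' : a\subset b,\ a'\subset b^\perp\}.
\]
Two distinct pencils share at most one element. An isotropic plane lies in $S_\beta$ if and only if it contains a line $a\subset b$, because $a^\perp=a\oplus b^\perp$. The rows of the grid are the pencils $S_a$ with $a\subset b$, and its columns are those with $a\subset b^\perp$. It contains no other pencil: if $x\in b$ and $x'\in b^\perp$ are nonzero, then $x+x'$ lies in only one member of $S_\beta$. In particular, the $45$ grids are distinct.

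Let $\Delta$ be the simplicial complex whose vertices are the lines and the plane pairs, and whose nonempty faces are listed in Table \ref{tab:faces}. It has $85$ vertices, $600$ edges and $880$ triangles. By Witt's theorem, each row of the table is one $G$-orbit. The names of the types follow \cite{RSS}. The subcomplex on the $40$ lines is the complex $\Delta_2[3]$ of \cite{ABBCV}.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|}
\hline
Type & Face & Number\\
\hline
(a) & a line & $40$\\
(b) & a plane pair & $45$\\
\hline
(aa) & two lines in an isotropic plane & $40\cdot6=240$\\
(ab) & $\{a,\beta\}$ with $a\subset b$ or $a\subset b^\perp$ & $45\cdot8=360$\\
\hline
(aaa) & three lines in an isotropic plane & $40\cdot4=160$\\
(aab) & $\{a,a',\beta\}$ with $a\subset b$ and $a'\subset b^\perp$ & $45\cdot16=720$\\
\hline
\end{tabular}
\caption{The faces of $\Delta$.}
\label{tab:faces}
\end{table}

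\section{One Tetrahedron and One Node}
\label{sec:boundary}

In this section we show that $\Delta$ is the boundary complex of $\Bt$. Let $J_a\subset\PP^4$ be the linear space defined by $m_W=0$ for all $W\in S_a$.

\begin{lemma}\label{lem:planes}
The $J_a$ are $40$ distinct planes in $\B$. The hyperplane $m_W=0$ cuts out on $\B$ the divisor $\sum_{a\subset W}J_a$, and these four planes are the faces of a tetrahedron.
\end{lemma}

\begin{proof}
The forms $c_0,\ldots,c_3$ are pairwise orthogonal, so their labels $a_1,\ldots,a_4$ are the lines of an isotropic plane. Up to a scalar, its coordinate is $y_0$. For $k=0,1,2$ we have
\begin{equation}\label{eq:factor}
y_1+\omega^ky_0\,=\,-c_0\prod_{j=0}^2\,(c_1+\omega^jc_2+\omega^{k-j}c_3).
\end{equation}
The four factors are pairwise orthogonal, so these are the other three coordinates in the pencil of $a_1$. The same identity, with signs, holds for $y_2,y_3,y_4$. Hence $J_{a_i}=\{y_0=y_i=0\}$. Setting $y_0=0$ in \eqref{eq:B} gives the tetrahedron $y_1y_2y_3y_4=0$. Since $G$ is transitive on isotropic planes, it remains to see that the $J_a$ are distinct. At the image of a general point of the plane $u_a=0$, the vanishing coordinates are exactly those in $S_a$. That image lies on $J_a$ and on no other $J_{a'}$.
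\end{proof}

\begin{lemma}\label{lem:nodes}
The singular points of $\B$ are $45$ nodes $p_\beta$, one for each plane pair, and $m_W(p_\beta)=0$ if and only if $W\in S_\beta$. Hence $p_\beta\in J_a$ if and only if $a\subset b$ or $a\subset b^\perp$.
\end{lemma}

\begin{proof}
We set the partial derivatives of \eqref{eq:B} to zero. For $y_0=1$ this gives the $27$ points with $y_1^3=\cdots=y_4^3=-1$ and $y_1y_2y_3y_4=1$. For $y_0=0$ it gives the $18$ points with $h=0$ on the six edges of the tetrahedron. Each of the first $27$ points is a zero of some coordinate \eqref{eq:factor}, so $G$ moves it to one of the last $18$. As $G$ is transitive on pairs of perpendicular lines, it moves each of those to the edge $y_0=y_1=y_2=0$. The three singular points on this edge are permuted cyclically by the reflection $c_3\mapsto\omega c_3$. So all $45$ points lie in the orbit of $p=(0:0:0:1:-1)$. In the chart $y_3=1$, the functions $y_0,h,y_1,y_2$ are local coordinates at $p$, and \eqref{eq:B} shows that $p$ is a node.

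By (F2), a general point of the line $c_1=c_2+c_3=0$ in $\PP^3$ maps to $p$. The forms that vanish there are $c_1$ and the three forms $c_1+\omega^k(c_2+c_3)$. All four are orthogonal to $c_0$ and to $c_0+c_2-c_3$, which are not orthogonal to each other. So their labels are the four lines of a non-isotropic plane $b$. By \eqref{eq:m}, the coordinates that vanish at $p$ form the grid of $\{b,b^\perp\}$. Since $G$ is transitive on the $45$ nodes and on the $45$ grids, this correspondence is a bijection.
\end{proof}

Thus $\Bt$ is smooth, and the exceptional divisor $D_\beta$ over $p_\beta$ is a smooth quadric surface. Let $D_a\subset\Bt$ be the strict transform of $J_a$. It is the blow-up of that plane at the nodes lying on it. So we have a smooth irreducible surface $D_v$ for each vertex $v$ of $\Delta$, and their union is $\Bt\setminus\Bo$.

\begin{proposition}\label{prop:boundary}
The surfaces $D_v$ have normal crossings. A set of them has a common point if and only if it is indexed by a face of $\Delta$. The divisor of $m_W$ on $\Bt$ is
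\begin{equation}\label{eq:div}
\dv(m_W)\,=\sum_{v\,:\,W\in S_v}D_v .
\end{equation}
Moreover, the coordinates $m_W$ with $W\in S_\beta$ generate the ideal of the point $p_\beta$.
\end{proposition}

\begin{proof}
Fix $\beta=\{b,b^\perp\}$. For each of the eight planes $J_a$ through $p_\beta$, the surface $D_a$ meets the quadric $D_\beta$ transversally, in the line $L_a$ of tangent directions to $J_a$. These eight lines are distinct. If $a\subset b$ and $a'\subset b^\perp$, then $J_a$ and $J_{a'}$ are two faces of a tetrahedron. They share an edge through $p_\beta$, so $L_a$ meets $L_{a'}$. Hence the four lines coming from $b$ lie in one ruling of $D_\beta$, and the four coming from $b^\perp$ lie in the other. This proves the first two claims along $D_\beta$. Since lines in one ruling are disjoint, it also shows that
\begin{equation}\label{eq:skew}
J_a\cap J_{a'}=\{p_\beta\}\qquad\text{for distinct lines } a,a'\subset b .
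\end{equation}
The linear forms in $S_\beta$ vanish at $p_\beta$ and include the equations of these two planes. So they generate the ideal of $p_\beta$.

Now take a smooth point of $\B$. Two non-perpendicular lines span some $b$, so by \eqref{eq:skew} the planes $J_a$ through our point have pairwise perpendicular labels. They are therefore faces of a single tetrahedron. If there are $k$ of them, then $k\le3$ and they meet in a linear space of dimension $3-k$, so they are transversal in $\B$. Conversely, any three faces of a tetrahedron have a common point. It is not a node, because $b\cup b^\perp$ does not contain three pairwise perpendicular lines.

Finally, a nonzero linear form that vanishes at $p_\beta$ vanishes to order exactly one along $D_\beta$, since a smooth quadric surface lies in no plane. Together with Lemmas \ref{lem:planes} and \ref{lem:nodes}, this gives \eqref{eq:div}.
\end{proof}

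\section{The Fan and its Compactification}
\label{sec:trop}

Our goal now is to pass from the boundary of $\Bt$ to $\trop(\B)$. We work in $\mathbb{TP}^{39}=\R^{40}/\R\mathbf{1}$, with coordinates $w_W$ indexed by isotropic planes. For a vertex $v$ of $\Delta$, let $\rho_v\in\{0,1\}^{40}$ be the indicator vector of $S_v$. For a face $\sigma$, let $C_\sigma\subset\mathbb{TP}^{39}$ be the cone spanned by the $\rho_v$ with $v\in\sigma$.

\begin{lemma}\label{lem:fan}
Let $\sigma$ be a face of $\Delta$.
\begin{itemize}
\item[\rm(i)] For each $v\in\sigma$, some difference $w_W-w_{W'}$ takes the value $1$ on $\rho_v$ and $0$ on the other generators of $C_\sigma$.
\item[\rm(ii)] Each point in the relative interior of $C_\sigma$ determines $\sigma$.
\item[\rm(iii)] Let $S$ be a grid, or the set of all isotropic planes. There is a $W\in S$ such that $w_{W'}\ge w_W$ on $C_\sigma$ for all $W'\in S$.
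\end{itemize}
By {\rm(i)} and {\rm(ii)}, the cones $C_\sigma$ form a unimodular fan $\Sigma$ over the complex $\Delta$.
\end{lemma}

\begin{proof}
Let $w=\sum_{v\in\sigma}\lambda_v\rho_v$ with all $\lambda_v>0$. If $\sigma$ contains a plane pair $\beta$, then $w$ is supported on the grid $S_\beta$. There it is the constant $\lambda_\beta$, increased along at most one row and one column. If not, then $w$ is supported on at most three pencils, hence on at most $12$ coordinates. In both cases $w$ is the unique representative of its class with smallest entry $0$.

(i) In the first case, $\lambda_\beta$ is the difference between a grid entry off the row and column and an entry outside the grid. The coefficient of the row is the difference of two entries in one column, and vice versa. In the second case, each pencil has an element lying in none of the others, and we compare that entry with one outside the support.

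(ii) The support of $w$ tells us whether $\sigma$ contains a plane pair $\beta$, and which one. If so, then $\lambda_\beta$ is the least positive entry, and we subtract $\lambda_\beta\rho_\beta$. The support of what remains is the union of the pencils $S_a$ with $a\in\sigma$. There are at most three of these, and any other pencil shares at most one of its four elements with each. So the union contains no other pencil, and we have recovered $\sigma$.

(iii) If $S=S_\beta$ with $\beta\in\sigma$, take $W$ off the row and column. Otherwise $S$ is not contained in the support of $w$, and we take $W\in S$ outside that support.
\end{proof}

Let $T$ be the subtorus of $\mathbb{G}_m^{39}\subset\PP^{39}$ parametrized by the monomials \eqref{eq:m}, with the $u_a$ regarded as independent variables. It contains $\Bo$ as a closed subvariety. Its characters are the restrictions of the Laurent monomials of degree $0$ in the $m_W$. The exponent matrix $A$ of \eqref{eq:m} has the columns $\rho_a$, and $\rho_\beta=\sum_{a\subset b}\rho_a$. So each $\rho_v$ is a cocharacter of $T$, and $\Sigma$ defines a smooth toric variety $X$ with dense torus $T$.

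Let $\overline{\B}$ be the closure of $\Bo$ in $X$. Following Tevelev \cite{Tev}, this is a \emph{tropical compactification} if it is proper and the multiplication map $T\times\overline{\B}\to X$ is flat and surjective. It is \emph{sch\"on} if that map is also smooth. We use one general fact: the fan of a tropical compactification has the tropical variety as its support \cite[Proposition 2.5]{Tev}.

\begin{theorem}\label{thm:main}
The tropical variety $\trop(\B)$ is the support of $\Sigma$. This is a unimodular fan with $85$ rays, $600$ two-dimensional cones and $880$ three-dimensional cones, in the six orbits of Table \ref{tab:faces}. The closure $\overline{\B}$ is a sch\"on tropical compactification of $\Bo=\mathcal{M}_2(3)$, and it equals the Igusa compactification $\Bt$. Its boundary is made of $85$ smooth irreducible surfaces with normal crossings.
\end{theorem}

\begin{proof}
By \eqref{eq:div}, every character $\chi$ of $T$ satisfies
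\begin{equation}\label{eq:ord}
\operatorname{ord}_{D_v}(\chi)\,=\,\langle\chi,\rho_v\rangle .
\end{equation}
Let $x\in\Bt$, and let $\sigma=\{v:x\in D_v\}$, which is a face of $\Delta$. By \eqref{eq:ord}, each character that is regular on the affine chart $X_\sigma\subset X$ is regular at $x$. So the inclusion $\Bo\subset T$ extends to a morphism $\varphi\colon\Bt\to X$.

The coordinates in $S_\beta$ generate the ideal of $p_\beta$. Hence the blow-up $\Bt$ is the closure of the graph of the $45$ projections $(m_W)_{W\in S_\beta}$. This gives a closed embedding
\[
\iota\colon\ \Bt\,\hookrightarrow\,\PP^{39}\times(\PP^{15})^{45}.
\]
By Lemma \ref{lem:fan}(iii), the same formulas define a morphism $\psi$ from $X$ to this product. Indeed, for each chart $X_\sigma$ and each of the $46$ factors, there is a coordinate $m_W$ of that factor such that all its ratios $m_{W'}/m_W$ are regular on $X_\sigma$. The morphisms $\psi\circ\varphi$ and $\iota$ agree on $\Bo$, so they are equal. Therefore $\varphi$ is a closed embedding, and $\overline{\B}=\Bt$.

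Take $x$ and $\sigma$ as above. Lemma \ref{lem:fan}(i) gives characters $\chi_v$ dual to the $\rho_v$, for $v\in\sigma$. The chart $X_\sigma$ is the product of a torus and an affine space with coordinates $\chi_v$. By \eqref{eq:ord}, each $\chi_v$ is a local equation of $D_v$ at $x$. So $x$ lies in the $T$-orbit of $C_\sigma$, and $\Bt$ is transversal to that orbit because the $D_v$ cross normally. Thus the multiplication map $T\times\Bt\to X$ has surjective differential everywhere, and it is smooth. It is surjective because every face $\sigma$ arises from some point $x$, by Proposition \ref{prop:boundary}. Hence $\Bt$ is a sch\"on tropical compactification, and the support of $\Sigma$ is $\trop(\B)$. The boundary was described in Proposition \ref{prop:boundary}.
\end{proof}

\begin{remark}
The census in \cite[Table 1]{RSS} also records how $\Sigma$ is covered by the tropicalization of the arrangement $\mathrm{G}_{32}$, with its fan of nested sets. We did not need this, but it is quickly recovered. The flats of rank $2$ are the planes $b$ and the perpendicular pairs. A flat of rank $3$ contains a perpendicular pair, since $a^\perp\cap b\neq0$ for all $a$ and $b$. Up to symmetry it is therefore one of the eight points that the other forms cut out on $c_0=c_1=0$. The six points with $c_2^6=c_3^6$ give reducible flats, consisting of a plane $b$ and a line in $b^\perp$. The two points with $c_2c_3=0$ give irreducible flats $\ddot a$, consisting of the $12$ lines in $a^\perp$ other than $a$. So the maximal nested sets are $\{a,a',\ddot a''\}$, for three lines in an isotropic plane, and $\{a,a',b\}$ and $\{a,b,\ddot a'\}$, for $a\subset b$ and $a'\subset b^\perp$. The matrix $A$ sends the indicator vectors of $a$, $b$, $\ddot a$ to $\rho_a$, $\rho_\beta$, $2\rho_a+\mathbf{1}$. Hence the six types in Table \ref{tab:faces} are covered $2,2,3,3,3,4$ times, respectively.
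\end{remark}

\section{The Intrinsic Torus}
\label{sec:units}

The \emph{intrinsic torus} of $\Bo$ has character lattice $K[\Bo]^*/K^*$. It remains to show that this torus is $T$. In \cite{RSS} this is deduced from their Lemma 2.6, which asserts that monomial maps preserve the property of being embedded in the intrinsic torus. That assertion fails in general. The curve $\PP^1\setminus\{0,1,2,\infty\}$ is embedded in its intrinsic torus by $(t,t-1,t-2)$, yet the monomials $t$ and $(t-1)/(t-2)$ map it isomorphically onto a closed curve in $\mathbb{G}_m^2$.

We argue instead from the following property of $A$. The ranks of $A$ in characteristics $2$ and $3$ are known in finite geometry \cite{BBW,Sin}, but we give a direct proof over $\Z$. The device of splitting off the planes that meet a fixed one appears in work of Sin and Xiang \cite{SX}.

\begin{lemma}\label{lem:smith}
The matrix $A$ has rank $25$, and the cokernels of $A$ and $A^{\mathsf T}$ over $\Z$ are torsion-free.
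\end{lemma}

\begin{proof}
We have $A^{\mathsf T}A=3I+P$, where $P$ is the $0$-$1$ matrix of the relation $a\perp a'$, diagonal included. A hyperplane of $V$ contains $13$ lines and two hyperplanes share $4$, so $P^2=9I+4\cdot\mathbf{1}\mathbf{1}^{\mathsf T}$. Hence $A^{\mathsf T}A$ has eigenvalue $16$ on $\mathbf{1}$, and its other eigenvalues are $6$ or $0$. Its trace is $160=16+6\cdot24$, so the rank is $25$.

The group $Q=\operatorname{coker}(A)$ has one generator for each isotropic plane, and its relations say that each pencil sums to zero. It has rank $15$, so it is free if it can be generated by $15$ elements. Fix an isotropic plane $W_0$. The $13$ isotropic planes that meet $W_0$ nontrivially generate a subgroup $Q_0$. Each of the four pencils through $W_0$ eliminates one of them, so $9$ generators suffice for $Q_0$.

The other $27$ isotropic planes are the graphs of the symmetric $2\times2$ matrices over $\F_3$. The remaining pencils cut out on this group of matrices the cosets of four subgroups, namely those that annihilate a given nonzero vector. The subgroups are generated by the basis elements
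$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$
and by their sum. In group ring notation, with $\Phi(t)=1+t+t^2$, this says that
\[
Q/Q_0\,\cong\,\Z[r,s,t]\big/\bigl\langle\,\Phi(r),\,\Phi(s),\,\Phi(t),\,\Phi(rst)\,\bigr\rangle .
\]
This ring is spanned by $1,s,t,st$ over $\Z[r]/\langle\Phi(r)\rangle\cong\Z^2$. Modulo the first three relations,
\[
\Phi(rst)\,=\,1+rst-(1+r)(1+s)(1+t)\,=\,-st-(1+r)(s+t)-r ,
\]
so $st$ is redundant. Thus $6$ generators suffice for $Q/Q_0$, and $15$ suffice for $Q$. Finally, $A$ and $A^{\mathsf T}$ have the same Smith normal form.
\end{proof}

\begin{theorem}\label{thm:torus}
The torus $T$ has dimension $24$, and it is the intrinsic torus of $\Bo=\mathcal{M}_2(3)$.
\end{theorem}

\begin{proof}
The dimension is $\operatorname{rank}(A)-1=24$. A character of $T$ that is constant on $\Bo$ pulls back to a Laurent monomial in the $u_a$ that is constant on $\PP^3$. By unique factorization, it is trivial. So we must show that every unit $f$ on $\Bo$ is a scalar multiple of a character.

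On the normal variety $\B$, write $\dv(f)=\sum n_aJ_a$. Fix a line $a$ and an isotropic plane $W\supset a$. The rational section $f\cdot m_W^{-n_a}$ of $\mathcal{O}_\B(-n_a)$ has no zero or pole along $J_a$. Its restriction to that plane has a divisor of degree $-n_a$. Away from the nodes, the only other boundary planes that meet $J_a$ are the $J_{a'}$ with $a'\perp a$, and each meets it transversally in a line. Three of them lie in $m_W=0$. Counting degrees gives
\[
\sum_{a'\perp a,\ a'\neq a}n_{a'}\;-\;3n_a\;=\;-n_a .
\]
Equivalently, $A^{\mathsf T}An=6n$. Since the cokernel of $A^{\mathsf T}$ is torsion-free, we get $n=A^{\mathsf T}e$ for an integer vector $e=(e_W)$. A principal divisor has degree $0$, so $4\sum e_W=\sum n_a=0$. Thus $\prod m_W^{e_W}$ is a character of $T$. By Lemma \ref{lem:planes} it has the same divisor as $f$ on the projective variety $\B$, so the two differ by a scalar.
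\end{proof}

\end{document}
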